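\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Otil}{\tilde{O}}
\newcommand{\Htil}{\tilde{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\cchi}{\boldsymbol{\chi}}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\er}{\mathcal{R}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Sample}{\textnormal{\textsc{Sample}}}

\title{Fully Dynamic Effective Resistances from Excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of answering effective resistance queries in an unweighted, undirected multi-graph under edge insertions and deletions. Durfee, Gao, Goranci and Peng showed that $(1\pm\epsilon)$-approximations can be maintained against an oblivious adversary in $\Otil(m^{4/5}\epsilon^{-4})$ expected amortized time, and later lowered the exponent to $3/4$. Both proofs rest on a theorem of Barnes and Feige about how quickly a random walk explores a graph.

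We give a simpler proof of both bounds that needs no estimate of the speed of a random walk. We (1) stop a walk not only at a terminal but also when it returns to its start, and (2) give all walks the same weight. The running time and the accuracy then depend only on how many \emph{distinct} vertices a walk sees before it meets a random vertex set, and this number is dominated by a geometric random variable.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Effective resistance measures how well two vertices are connected when the edges of a graph are read as resistors. It governs commute times of random walks and the sampling probabilities of spectral sparsifiers~\cite{SS11}, and in a fixed graph it can be approximated in nearly-linear time~\cite{ST14}. In a graph that changes, one wants both updates and queries to take sub-linear time.

Durfee, Gao, Goranci and Peng~\cite{DGGP18} were the first to achieve this on general graphs, with $\Otil(m^{4/5}\epsilon^{-4})$ time per operation. Their follow-up paper~\cite{DGGP19} streamlines the handling of updates, improves the exponent to $3/4$, and contains the simplest earlier proof that we know of. Both papers reduce the graph to a random set of terminals. They extend every edge by two random walks that run until they hit terminals, and weight the resulting path by the inverse of its length. To show that these walks are affordable, they invoke the theorem of Barnes and Feige~\cite{BF96} that a random walk finds $k$ distinct edges in $O(k^2)$ expected steps.

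\paragraph*{Our result.}
We prove the main theorem of~\cite{DGGP18}, with the improved exponent of~\cite{DGGP19}, by a more elementary argument.

\begin{theorem}
\label{thm:main}
Let $\epsilon>0$, and let $G$ be an unweighted, undirected multi-graph that never has more than $m$ edges. There is a randomized data structure that performs each of the following operations in $\Otil(m^{3/4}\epsilon^{-4})$, and in particular $\Otil(m^{4/5}\epsilon^{-4})$, expected amortized time:
\begin{itemize}
\item \textsc{Insert}$(u,v)$ adds a unit-resistance edge between $u$ and $v$.
\item \textsc{Delete}$(u,v)$ removes one edge between $u$ and $v$.
\item \textsc{EffectiveResistance}$(s,t)$ reports the current effective resistance between $s$ and $t$ to within a factor of $1\pm\epsilon$.
\end{itemize}
Against an oblivious adversary, each answer is correct with high probability.
\end{theorem}

The bound is not new. Our contribution is a different way of sampling the walks, which removes the following parts of the earlier proofs.
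\begin{enumerate}
\item The Barnes--Feige theorem is replaced by one application of time reversal (Section~\ref{sec:length}). Its amplification to a tail bound and the cap on the number of steps disappear with it. Small components and components without terminals need no separate treatment, since a walk can always stop at its own starting point.
\item The two-sided, length-weighted sampler and its double-counting analysis are replaced by a sampler that is unbiased by the definition of the Schur complement (Section~\ref{sec:sampling}).
\end{enumerate}
As in~\cite{DGGP19}, no walk is ever resampled after an update, so the load bounds and rejection sampling of~\cite{DGGP18} are not needed either.

Apart from textbook facts about electrical networks, we use three general tools, all of which both earlier proofs also use: a matrix Chernoff bound, a dynamic spectral sparsifier, and a Laplacian solver. The last two alone give query time $\Otil(n\epsilon^{-2})$, which is linear on sparse graphs.

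\subsection{Related Works}

\paragraph*{Dynamic Effective Resistances.}
The outer layer of our data structure is taken from~\cite{DGGP18,DGGP19}. This includes choosing terminals at random, turning the endpoints of every operation into terminals, charging the truncation of a walk to its creation, sparsifying the result dynamically, and rebuilding periodically. Chen et al.~\cite{CGHPS20} apply the earlier construction recursively and obtain $n^{2/3+o(1)}\epsilon^{-O(1)}$ time, even for weighted graphs. Faster algorithms are known for insertions only~\cite{GKPZZ26b}, for dense graphs under a single type of update~\cite{GKPZZ26a}, and for expanders~\cite{PSYZ26}. These last three results do not cover the setting of Theorem~\ref{thm:main}.

\paragraph*{Random Walks and Schur Complements.}
It is classical that the Schur complement describes a random walk watched only on the terminals. The length-weighted sampler comes from~\cite{DPPR17}, and Monte Carlo estimates of Schur complements also appear in static resistance indices~\cite{Liao24}. That a random vertex set stops a walk after few distinct vertices is used in~\cite{DGGP19,CGHPS20,GLP21}. Our reversal argument adapts the one by which Dvoretzky and Erd\H{o}s~\cite{DE51} related the range of a walk to its return time, and is a relative of Kac's formula~\cite{Kac47}. Reversal is used for a different purpose in~\cite{GKPZZ26b}.

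\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation and states the tools. Section~\ref{sec:overview} describes the data structure and derives Theorem~\ref{thm:main} from three statements. The two that concern random walks are proved in Section~\ref{sec:walks}, and the one that concerns updates in Section~\ref{sec:dynamic}.

\section{Preliminaries}
\label{sec:prelim}

We write $G=(V,E)$ for the current graph, ignore its self-loops, and assume $m\ge 2$. At most $2m$ vertices are non-isolated at any time, and a query at an isolated vertex is trivial. By recycling the names of isolated vertices through a dictionary, we may therefore assume that $n:=|V|=2m$. The notation $\Otil$ hides factors polylogarithmic in $m$ and $1/\epsilon$. \emph{With high probability} means with probability at least $1-m^{-c}$, for a constant $c$ of our choice.\footnote{If the original number $n_0$ of vertices is not polynomial in $m$, the median of $O(\log n_0)$ independent copies fails with probability $1/\poly(n_0)$. Factors of $\log n_0$ are then hidden in $\Otil$, as in~\cite{DGGP18}.}

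Each edge gives two opposite \emph{arcs}. A walk is a sequence of consecutive arcs, which we denote by its vertices $(v_0,\dots,v_j)$. Its \emph{interior} vertices are $v_1,\dots,v_{j-1}$. A random walk leaves its current vertex by a uniformly random arc, or in a weighted graph by an arc chosen in proportion to its weight. We write $d_u$ for the (weighted) degree of $u$. The \emph{mass} of a walk $\omega=(v_0,\dots,v_j)$ in $G$ is
\[
\mu(\omega):=d_{v_0}\cdot\Pr[\text{a random walk from $v_0$ begins with $\omega$}].
\]
This equals $d_{v_0}$ if $j=0$, and $\prod_{i=1}^{j-1}1/d_{v_i}$ otherwise. Hence \emph{a walk and its reverse have the same mass}.

\paragraph*{Effective Resistance.}
Let $\cchi_{uv}=\mathbf{1}_u-\mathbf{1}_v$. A graph $K$ with edge weights $w$ has Laplacian $\LL_K=\sum_{uv\in E(K)}w(u,v)\cchi_{uv}\cchi_{uv}^{\top}$. Its effective resistances are $\er_K(s,t)=\cchi_{st}^{\top}\LL_K^{\dag}\cchi_{st}$ if $s$ and $t$ are connected, and $\infty$ otherwise. A loop counts once towards the degree and does not affect the Laplacian. We write $\mathbf{A}\approx_\epsilon\mathbf{B}$ for $(1-\epsilon)\mathbf{B}\preceq\mathbf{A}\preceq(1+\epsilon)\mathbf{B}$. The following facts are standard; for the first, see~\cite[Proposition 9.5]{LP17}.

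\begin{fact}
\label{fact:basic}
Let $s\ne t$ be vertices of a weighted graph $K$.
\begin{enumerate}
\item $1/\er_K(s,t)=d_s\cdot\Pr[\text{a random walk from $s$ reaches $t$ before returning to $s$}]$.
\item If $s$ and $t$ are connected, then $\cchi_{st}\cchi_{st}^{\top}\preceq\er_K(s,t)\,\LL_K$.
\item If $K$ is unweighted, then $\er_K(s,t)$ is at most the distance from $s$ to $t$.
\item If $\LL_{K'}\approx_\epsilon\LL_K$ with $\epsilon<1$, then $\er_K(s,t)/(1+\epsilon)\le\er_{K'}(s,t)\le\er_K(s,t)/(1-\epsilon)$.
\end{enumerate}
\end{fact}

\begin{lemma}[\cite{ST14}]
\label{lem:solver}
In a graph with $n'$ vertices, $m'$ edges and polynomially bounded weights, a $(1\pm\epsilon)$-approximation to $\er(s,t)$ can be computed in $\Otil(n'+m')$ expected time.
\end{lemma}

Indeed, after checking that $s$ and $t$ are connected, the solver of~\cite{ST14} finds $\mathbf{x}$ with $\|\mathbf{x}-\LL^{\dag}\cchi_{st}\|_{\LL}\le\epsilon\|\LL^{\dag}\cchi_{st}\|_{\LL}$, and we return $\cchi_{st}^{\top}\mathbf{x}$. For $\epsilon<1/m$, doing this on $G$ at every query already proves Theorem~\ref{thm:main}. We assume from now on that $1/m\le\epsilon\le1/2$.

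\paragraph*{Schur Complement.}
Let $T\subseteq V$ be a set of \emph{terminals}. An \emph{excursion} from a non-isolated $u\in T$ is a random walk from $u$, stopped at the first positive time at which it is in $T$. It stops almost surely, at the latest when it returns to $u$. The Schur complement $\SC(G,T)$ is the graph on $T$, with loops, whose weights are
\begin{equation}
\label{eq:schur}
w(u,v):=d_u\cdot\Pr[\text{an excursion from $u$ ends at $v$}].
\end{equation}
This is the total mass of the walks of positive length from $u$ to $v$ with no interior terminal, so $w(u,v)=w(v,u)$. We will not need the equivalent definition by Gaussian elimination.

\begin{fact}
\label{fact:schur}
For all $s,t\in T$ we have $\er_{\SC(G,T)}(s,t)=\er_G(s,t)$.
\end{fact}

\begin{proof}
By~\eqref{eq:schur}, a terminal has the same degree in both graphs, and a random walk in $\SC(G,T)$ is a random walk in $G$ recorded at its visits to $T$. Now apply Part~1 of Fact~\ref{fact:basic}.
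\end{proof}

\paragraph*{Spectral Approximation.}
We use the following two results. The first is the matrix Chernoff bound, normalized on the range of $\MM$.

\begin{lemma}[{\cite[Theorem 1.1]{Tro12}}]
\label{lem:chernoff}
Let $\XX_1,\dots,\XX_N$ be independent random positive semidefinite matrices of dimension at most $n$, and let $\MM=\sum_i\E[\XX_i]$. If $\XX_i\preceq r\MM$ always holds for every $i$, then $\sum_i\XX_i\approx_\epsilon\MM$ except with probability at most $2n\exp(-\epsilon^2/(3r))$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 4.1]{ADKKP16}}]
\label{lem:sparsifier}
Let $H$ be an initially empty graph on $n'$ vertices with polynomially bounded weights, subject to $\poly(n')$ edge insertions and deletions chosen by an oblivious adversary. In $\Otil(\epsilon^{-2})$ expected amortized time per update, one can maintain a graph $\Htil$ that, with probability $1-1/\poly(n')$, has $\Otil(n'\epsilon^{-2})$ edges and satisfies $\LL_{\Htil}\approx_\epsilon\LL_H$.
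\end{lemma}

\section{Overview and Data Structure}
\label{sec:overview}

By Fact~\ref{fact:schur}, a query can be answered on the Schur complement onto any small set of terminals that contains $s$ and $t$. So we maintain an approximate Schur complement while terminals are added.

A path with a terminal at every $b$-th vertex shows the idea. A walk from the middle of a gap needs $\Theta(b^2)$ steps to reach a terminal, and the Barnes--Feige theorem is what extends such a bound to all graphs. If the walk is also stopped when it returns to its start, its expected length drops to $O(b)$. In exchange, an excursion that enters a gap crosses it only with probability $1/b$, so we need about $b$ times as many walks. The total work is the same, but each of the two factors of $b$ now has an elementary proof in every graph.

Fix $\beta\in[m^{-1/3},1]$ and a sufficiently large constant $C$, and set
\[
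\ell=\lceil C\beta^{-1}\ln m\rceil,
\qquad
\rho=\lceil C\ell\epsilon^{-2}\ln m\rceil=\Otil(\beta^{-1}\epsilon^{-2}).
\]
A \emph{$\beta$-sample} is a random set containing each vertex independently with probability $\beta$. Our sampler simply estimates the probabilities in~\eqref{eq:schur} by frequencies.

\begin{definition}
\label{def:sample}
The random graph $\Sample(G,T)$ on $T$ is built as follows. For every arc that leaves a terminal, run $\rho$ independent excursions with that arc as their first step. Each excursion adds weight $1/(2\rho)$ to the edge between its two ends.
\end{definition}

\begin{theorem}
\label{thm:sample}
Let $T$ be the union of a fixed set and a $\beta$-sample, and let $H=\Sample(G,T)$. Then $\LL_H\approx_\epsilon\LL_{\SC(G,T)}$ with high probability.
\end{theorem}

We do not know which vertices will become terminals, so we prepare walks for all of them in advance, as shown in Figure~\ref{fig:init}. The next theorem says that we can afford this.

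\begin{theorem}
\label{thm:length}
Let $T_0$ be a $\beta$-sample. For a non-isolated vertex $u$, let $\tau_u$ be the first positive time at which a random walk from $u$ is in $T_0\cup\{u\}$. Then, in expectation over $T_0$ and the walks,
\[
\sum_u d_u\,\E[\tau_u]\le 2m/\beta .
\]
\end{theorem}

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6.1in}
\textsc{Initialize}$(G,\beta)$
\begin{enumerate}
\item Draw a $\beta$-sample $T_0$ and set $T\leftarrow T_0$.
\item For every vertex $u$ and every arc leaving $u$, store $\rho$ independent random walks that begin with this arc. Stop each at the first positive time at which it is in $T_0\cup\{u\}$.
\item For every vertex $x$, build a list with one pair $(W,j)$ for each stored walk $W$ that visits $x$ at a positive time, where $j$ is the first such time.
\item Call a stored walk \emph{active} if it starts in $T$. Build $H$ by letting each active walk add weight $1/(2\rho)$ to the edge between its ends.
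\end{enumerate}
\end{minipage}}
\caption{The data structure at the start of a phase.}
\label{fig:init}
\end{figure}

Besides \textsc{Insert} and \textsc{Delete}, this structure supports \textsc{AddTerminal}$(x)$, which puts $x$ into $T$. All three operations only shorten or activate walks that already exist.

\begin{lemma}
\label{lem:dynamic}
Consider \textsc{Initialize} followed by a fixed sequence of $q$ calls to \textsc{AddTerminal}, \textsc{Insert} and \textsc{Delete}. These operations can be implemented with the following guarantees.
\begin{enumerate}
\item After each operation, $T$ consists of $T_0$ and the vertices named so far. Conditioned on $T_0$, the graph $H$ is distributed as $\Sample(G,T)$ for the current $G$ and $T$.
\item The total time and the number of weight changes in $H$ are $\Otil(m\beta^{-2}\epsilon^{-2}+q)$ in expectation. There are never more than $\poly(m)+q$ changes, and all nonzero weights lie in $[1/(2\rho),m]$.
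\end{enumerate}
\end{lemma}

These three statements give the main result.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split the operations into phases of $k=\lceil\beta m\rceil$, and start each phase by running \textsc{Initialize} on the current graph. During the phase, $H$ has at most $n'=|T_0|+2k$ vertices, where $n'\ge m^{2/3}$ and $\E[n']=O(\beta m)$. We reserve $n'$ vertex slots and maintain a sparsifier $\Htil$ of $H$ by Lemma~\ref{lem:sparsifier}, discarding loops and treating a weight change as a deletion followed by an insertion. The changes to $H$ do not depend on the random choices of the sparsifier, so that lemma applies.

Edge updates are handled by Lemma~\ref{lem:dynamic}. For a query $(s,t)$, we call \textsc{AddTerminal} on $s$ and $t$ and then apply Lemma~\ref{lem:solver} to $\Htil$.

As the adversary is oblivious, the current graph and the set of vertices named in this phase are fixed independently of our random choices. By Lemma~\ref{lem:dynamic} and Theorem~\ref{thm:sample}, with high probability
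\[
\LL_{\Htil}\approx_\epsilon\LL_H\approx_\epsilon\LL_{\SC(G,T)}.
\]
By Facts~\ref{fact:basic} and~\ref{fact:schur}, the answer is $(1\pm O(\epsilon))\,\er_G(s,t)$. Dividing $\epsilon$ by a constant gives the required accuracy.

Maintaining $H$ and $\Htil$ through a phase takes $\Otil(m\beta^{-2}\epsilon^{-4})$ expected time, which we charge to the $k$ operations of the previous phase. For the first phase this cost is the preprocessing; if $G$ starts empty, that phase has no walks at all. Each call to the solver takes $\Otil(\beta m\epsilon^{-2})$ expected time, because $\Htil$ exceeds its size bound only with polynomially small probability. The expected amortized time is therefore
\[
\Otil\left(\beta^{-3}\epsilon^{-4}+\beta m\epsilon^{-2}\right).
\]
Taking $\beta=m^{-1/4}$ gives $\Otil(m^{3/4}\epsilon^{-4})$. Taking $\beta=m^{-1/5}$ instead gives $\Otil(m^{4/5}\epsilon^{-4})$, together with the $\Otil(m^{7/5}\epsilon^{-4})$ preprocessing time of~\cite{DGGP18}.
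\end{proof}

\paragraph*{Future directions.}
The heaviest remaining ingredient is Lemma~\ref{lem:sparsifier}. It would be interesting to choose the excursions so that $H$ is sparse to begin with, and stays accurate under deletions.

\section{Properties of Excursions}
\label{sec:walks}

Both proofs in this section use the same observation. If we fix a walk first and draw a $\beta$-sample afterwards, then the first $i$ distinct vertices of the walk all miss the sample with probability $(1-\beta)^i$. It does not matter how long the walk takes to find them.

\subsection{Total Length}
\label{sec:length}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Fix $T_0$. Let $\Omega$ be the set of walks $(v_0,\dots,v_j)$, $j\ge0$, such that none of $v_1,\dots,v_j$ lies in $T_0\cup\{v_0\}$. A random walk from $u$ has exactly $\tau_u$ prefixes in $\Omega$, so
\[
\sum_u d_u\,\E[\tau_u\mid T_0]=\sum_{\omega\in\Omega}\mu(\omega).
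\]
The reverses of the walks in $\Omega$ are exactly the walks whose last vertex is visited for the first time and whose earlier vertices all avoid $T_0$. Let $Z_v$ be the number of prefixes of this kind in an infinite random walk from $v$. Reversal preserves mass, so
\[
\sum_{\omega\in\Omega}\mu(\omega)=\sum_v d_v\,\E[Z_v\mid T_0].
\]
Now fix the walk from $v$ instead, and let $y_0,y_1,\dots$ be its distinct vertices in order of discovery. The first visit to $y_i$ is counted by $Z_v$ if and only if $y_0,\dots,y_{i-1}\notin T_0$. Hence $\E[Z_v]\le\sum_{i\ge0}(1-\beta)^i=1/\beta$. Since $\sum_v d_v\le2m$, the theorem follows.
\end{proof}

\subsection{Approximating the Schur Complement}
\label{sec:sampling}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Call an excursion \emph{long} if it has at least $\ell$ distinct interior vertices, and \emph{short} otherwise. For the analysis only, run $n\rho$ excursions for each arc leaving $T$, the first $\rho$ of which define $H$. Define a graph $H'$ by letting
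\begin{itemize}
\item each short excursion among the first $\rho$ add weight $1/(2\rho)$ between its ends, and
\item each long excursion among all $n\rho$ add weight $1/(2n\rho)$ between its ends.
\end{itemize}

We first show that $H'=H$ with high probability. Generate the excursions by drawing $n\rho$ infinite walks for every arc of $G$, and only then drawing $T$. An excursion is long only if the first $\ell$ distinct vertices that its walk visits at positive times all miss $T$. This has probability at most $(1-\beta)^{\ell}\le m^{-C}$. There are at most $2mn\rho=O(C^2m^5)$ walks, so with high probability no excursion is long, and then $H'=H$.

It remains to show that, for \emph{every} fixed $T$, with high probability $\LL_{H'}\approx_\epsilon\MM$, where $\MM:=\LL_{\SC(G,T)}$. Write $\LL_{H'}=\sum_i\XX_i$, with one independent term for each excursion. For each arc, the short and the long case both carry a total coefficient of $1/2$. So the excursions that begin with a given arc out of $u$ contribute $\frac12\E[\cchi_{uv}\cchi_{uv}^{\top}]$ in expectation, where $v$ is the random end of such an excursion. Summing over the $d_u$ arcs out of each terminal $u$ and using~\eqref{eq:schur},
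\[
\sum_i\E[\XX_i]=\frac12\sum_{u\in T}\sum_{v\in T}w(u,v)\,\cchi_{uv}\cchi_{uv}^{\top}=\MM .
\]
If an excursion has ends $u$ and $v$, then Facts~\ref{fact:basic} and~\ref{fact:schur} give
\[
\cchi_{uv}\cchi_{uv}^{\top}\preceq\er_G(u,v)\,\MM\preceq\mathrm{dist}_G(u,v)\,\MM .
\]
The distance is at most $\ell$ for a short excursion, and at most $n$ for a long one. In both cases $\XX_i\preceq\frac{\ell}{2\rho}\MM$. By Lemma~\ref{lem:chernoff}, $\LL_{H'}\approx_\epsilon\MM$ fails with probability at most
\[
2n\exp\left(-\frac{2\rho\epsilon^2}{3\ell}\right)\le4m^{1-2C/3}. \qedhere
\]
\end{proof}

\section{Maintaining the Schur Complement}
\label{sec:dynamic}

The operations are given in Figure~\ref{fig:ops}. They make no random choices.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6.1in}
\textsc{AddTerminal}$(x)$, which does nothing if $x\in T$
\begin{enumerate}
\item For each pair $(W,j)$ in the list of $x$ such that $W$ currently has more than $j$ steps, cut $W$ after step $j$. If $W$ is active, move its weight $1/(2\rho)$ in $H$ to its new pair of ends.
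\item Add $x$ to $T$. The walks that start at $x$ become active; add their weights to $H$.
\end{enumerate}
\textsc{Insert}$(u,v)$ and \textsc{Delete}$(u,v)$
\begin{enumerate}
\item Call \textsc{AddTerminal}$(u)$ and \textsc{AddTerminal}$(v)$.
\item Update $G$, and change the weight of $uv$ in $H$ by $+1$ or $-1$, respectively.
\end{enumerate}
\end{minipage}}
\caption{Operations within a phase.}
\label{fig:ops}
\end{figure}

\begin{proof}[Proof of Lemma~\ref{lem:dynamic}]
Let $G_0$ be the graph at initialization. Condition on $T_0$ and fix a point in the sequence, so that $T$ is fixed. Every stored walk from a vertex $u$ has been cut at its first visit to $T\cup\{u\}$ at a positive time. The active walks are thus exactly the independent excursions that define $\Sample(G_0,T)$.

The graphs $G$ and $G_0$ differ only in edges between terminals. An excursion can use such an edge only as its first and only step, so each such edge contributes exactly $2\rho\cdot\frac1{2\rho}=1$ to the sample. Every other excursion makes its random choices at non-terminals, and these have the same arcs in $G$ as in $G_0$. Hence the weight changes of $\pm1$ turn $\Sample(G_0,T)$ into $\Sample(G,T)$. This proves Part~1.

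By Theorem~\ref{thm:length}, the stored walks have expected total length
\[
\rho\sum_u d_u\,\E[\tau_u]\le 2m\rho/\beta=\Otil(m\beta^{-2}\epsilon^{-2}).
\]
The walks and the lists are built in time linear in this length, plus $O(m)$. Each list is scanned at most once, and each of its entries causes at most two weight changes. Each walk is activated at most once, and each edge update causes one further change. Keeping the weights of $H$ in a dictionary gives the expected bounds in Part~2.

Finally, the lists have at most $2m\rho n=\poly(m)$ entries in all. The weights of $H$ are nonnegative multiples of $1/(2\rho)$, and they sum to at most $m$ because each arc of $G$ accounts for at most $1/2$.
\end{proof}

\begin{thebibliography}{GKP+26b}

\bibitem[ADK+16]{ADKKP16}
I.~Abraham, D.~Durfee, I.~Koutis, S.~Krinninger, and R.~Peng.
On fully dynamic graph sparsifiers.
In \emph{FOCS}, 2016. arXiv:1604.02094.

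\bibitem[BF96]{BF96}
G.~Barnes and U.~Feige.
Short random walks on graphs.
\emph{SIAM J. Discrete Math.}, 9(1):19--28, 1996.

\bibitem[CGH+20]{CGHPS20}
L.~Chen, G.~Goranci, M.~Henzinger, R.~Peng, and T.~Saranurak.
Fast dynamic cuts, distances and effective resistances via vertex sparsifiers.
In \emph{FOCS}, 2020. arXiv:2005.02368.

\bibitem[DE51]{DE51}
A.~Dvoretzky and P.~Erd\H{o}s.
Some problems on random walk in space.
In \emph{Proc. Second Berkeley Symposium on Mathematical Statistics and Probability}, 1951.

\bibitem[DGGP18]{DGGP18}
D.~Durfee, Y.~Gao, G.~Goranci, and R.~Peng.
Fully dynamic effective resistances.
arXiv:1804.04038, 2018.

\bibitem[DGGP19]{DGGP19}
D.~Durfee, Y.~Gao, G.~Goranci, and R.~Peng.
Fully dynamic spectral vertex sparsifiers and applications.
In \emph{STOC}, 2019. arXiv:1906.10530.

\bibitem[DPPR17]{DPPR17}
D.~Durfee, J.~Peebles, R.~Peng, and A.~B. Rao.
Determinant-preserving sparsification of SDDM matrices with applications to counting and sampling spanning trees.
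In \emph{FOCS}, 2017. arXiv:1705.00985.

\bibitem[GKP+26a]{GKPZZ26a}
G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, and G.~Z\"ocklein.
Partially-dynamic all-pairs maxflow and effective resistance via stable sparsifiers.
arXiv:2608.26037, 2026.

\bibitem[GKP+26b]{GKPZZ26b}
G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, and G.~Z\"ocklein.
Incremental all-pairs effective resistance in almost-linear time.
arXiv:2612.24247, 2026.

\bibitem[GLP21]{GLP21}
Y.~Gao, Y.~P. Liu, and R.~Peng.
Fully dynamic electrical flows: sparse maxflow faster than Goldberg--Rao.
In \emph{FOCS}, 2021. arXiv:2101.07233.

\bibitem[Kac47]{Kac47}
M.~Kac.
On the notion of recurrence in discrete stochastic processes.
\emph{Bull. Amer. Math. Soc.}, 53:1002--1010, 1947.

\bibitem[L+24]{Liao24}
M.~Liao et al.
Efficient and provable effective resistance computation on large graphs: an index-based approach.
\emph{Proc. ACM Manag. Data}, 2024.

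\bibitem[LP17]{LP17}
D.~A. Levin and Y.~Peres.
\emph{Markov Chains and Mixing Times}.
American Mathematical Society, second edition, 2017.

\bibitem[PSYZ26]{PSYZ26}
R.~Peng, S.~Sachdeva, J.~Yang, and Y.~Zhao.
Fully dynamic random-walk quantities on undirected expanders and $\kappa$-uniform directed graphs.
arXiv:2610.17712, 2026.

\bibitem[SS11]{SS11}
D.~A. Spielman and N.~Srivastava.
Graph sparsification by effective resistances.
\emph{SIAM J. Comput.}, 40(6):1913--1926, 2011.

\bibitem[ST14]{ST14}
D.~A. Spielman and S.-H. Teng.
Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems.
\emph{SIAM J. Matrix Anal. Appl.}, 35(3):835--885, 2014.

\bibitem[Tro12]{Tro12}
J.~A. Tropp.
User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12(4):389--434, 2012.

\end{thebibliography}

\end{document}
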